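\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,cite}
\numberwithin{equation}{section}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eq}[1]{eq.~(\ref{#1})}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A No-Lose Theorem for Higgs Decays\\[2mm] to Nambu-Goldstone Bosons}\\[8mm]
{\bf ABSTRACT}
\end{center}

\noindent{\small
Higgs decays into Nambu-Goldstone bosons (NGBs) are studied in the most general renormalizable sector of gauge-singlet scalars, with any compact global symmetry, any representations and any number of fields. The only dynamical assumption is that the one-loop quartic couplings have no Landau pole below a scale $\Lambda$. We prove an upper bound on the tree-level width into NGB pairs of every Higgs boson. It depends only on the masses, the mixing, $\ln\Lambda$ and the number $n$ of NGBs, and it stays finite as $n\to\infty$. Its constant is optimal to within a factor $10/9$ for $n=1$, and to within a factor of two for every $n$. A branching ratio $B$ of the 125~GeV boson into NGBs then implies both a lower bound on the mixing with further scalars and an upper bound on the mass of the lightest of them. For $\Lambda=10^{16}$~GeV and $B=2\%$, this mass is below 1.5~TeV if $n=1$ and below 3.1~TeV in any such sector. We also find the necessary and sufficient conditions on masses, couplings and widths when Landau poles are disregarded.}

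\section{Introduction}

The spontaneous breaking of a continuous global symmetry leaves massless Nambu-Goldstone bosons (NGBs), $\J$, in the spectrum~\cite{GSW}. Shrock and Suzuki observed that a Higgs boson which mixes with the symmetry-breaking field can decay invisibly into a pair of them~\cite{SS}. Dedes, Figy, H\"oche, Krauss and Underwood~\cite{DFHKU} studied this possibility for a ``phantom'' sector of Standard Model (SM) singlets with symmetry $G_{\rm P}=U(1)$. They mapped the ``natural'' region in which the model can be extrapolated to $10^{16}$~GeV, and derived a no-lose theorem for its two Higgs bosons. They also gave examples in which larger groups and representations suppress the signals further, and for these no general statement was available.

One Higgs boson has since been found, at $m_h=125$~GeV. Its invisible branching ratio is below $10.7\%$ in direct searches~\cite{ATLAS}, and below about $6\%$ in a global fit with SM-like couplings~\cite{BP}. The useful question today is what an invisible decay of this particle would imply for the rest of the phantom sector. Earlier work bearing on it is of three kinds:
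\begin{itemize}
\item {\em Specific models.} The $U(1)$ model has been confronted with collider and cosmological data~\cite{Weinberg,CKY,GIM,BP}, and Landau-pole constraints on a single mixed singlet have been mapped numerically~\cite{DFHKU,FGL}. Walker bounded the mass of a dark Higgs boson by combining unitarity with the mixing required by the dark matter abundance~\cite{Walker}. These results assume a particular field content.
\item {\em Effective operators.} The interaction $H^\dagger H(\partial\J)^2$ describes the decay without reference to a model~\cite{BRS}. Its growth with energy indicates a scale of new physics, which is about 10~TeV for a branching ratio of $2\%$ (see Section~\ref{sec:mass}).
\item {\em General sum rules.} Scalar masses are related to the quartic couplings of Goldstone bosons in any renormalizable theory~\cite{LW,CE}. Espinosa and Gunion used such a relation to guarantee the discovery of a {\em first} Higgs signal, however many singlets there are~\cite{EG}. The 125~GeV boson can meet this guarantee alone, so it requires no second state.
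\end{itemize}

In this article the field content is left free. Let $\phi_A$, $A=1,\dots,N$, be real SM singlets in any orthogonal representation of a compact global group $G_{\rm P}$. The most general renormalizable potential is
\begin{equation}
V=\lambda_H(H^\dagger H)^2+H^\dagger H\Big(\mu^2+a_A\phi_A+\tfrac12\eta_{AB}\phi_A\phi_B\Big)+U(\phi)\;.
\label{V}
\end{equation}
Here $V$ is $G_{\rm P}$-invariant, and $U$ is a polynomial with quartic part $\lambda_{ABCD}\phi_A\phi_B\phi_C\phi_D/4!$. Cubic terms and $G_{\rm P}$-neutral fields are allowed. As in ref.~\cite{DFHKU}, Yukawa couplings of the $\phi_A$ are taken to be negligible.

At the minimum the doublet has the vacuum expectation value (vev) $v=246$~GeV. The physical scalars are $n$ NGBs $\J_a$ and real mass eigenstates $H_i$ with masses $m_i>0$. The coupling of $H_i$ to SM fermions and gauge bosons is $\kappa_i$ times that of a SM Higgs boson. Its coupling to NGBs is fixed by a real symmetric $n\times n$ matrix $C_i$:
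\begin{equation}
\mathcal{L}_{\rm int}=-\tfrac12\sum_i m_i^2\,C_i^{ab}\,H_i\,\J_a\J_b\;,\qquad
\Gamma_i\equiv\Gamma(H_i\to\J\J)=\frac{m_i^3}{32\pi}\,\|C_i\|^2\;,
\label{width}
\end{equation}
where $\|C\|^2=\Tr\,C^2$ and the width is summed over NGB species.

We address two questions:
\begin{itemize}
\item[Q1:] Can a larger group, or more fields, make the widths $\Gamma_i$ arbitrarily large within the natural region?
\item[Q2:] If the 125~GeV boson decays into NGBs, can all the other scalars decouple?
\end{itemize}
We call a model ``natural'' if its one-loop running couplings stay finite between a scale $Q_0$, of the order of the heavy scalar masses, and $\Lambda$. Ref.~\cite{DFHKU} also demands perturbativity and a positive potential, so our bounds hold in its smaller region too. We work to the same order as that paper: masses and widths are computed at tree level from the couplings at $Q_0$. For numerical values we take $\Lambda=10^{16}$~GeV and $1~{\rm TeV}\le Q_0\le10$~TeV, so that
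\begin{equation}
L\equiv\ln(\Lambda/Q_0)\ge27.6\;.
\end{equation}

Section~\ref{sec:triv} derives triviality bounds that do not depend on $G_{\rm P}$ or $N$. In Section~\ref{sec:widths} we answer Q1 with the main result, \eq{main}, and show that it is nearly saturated. Section~\ref{sec:lhc} answers Q2. Section~\ref{sec:nona} determines what non-Abelian groups can and cannot change, and Section~\ref{sec:remarks} discusses limitations. The vertices and sum rules are derived in Appendix~\ref{app}.

\section{Triviality Bounds}
\label{sec:triv}

\subsection{The phantom couplings}

Singlets have no gauge or Yukawa interactions, so their quartic couplings obey~\cite{MV}
\begin{equation}
16\pi^2\frac{d\lambda_{ABCD}}{dt}=\lambda_{ABEF}\lambda_{EFCD}+\lambda_{ACEF}\lambda_{EFBD}+\lambda_{ADEF}\lambda_{EFBC}\;,
\label{RGE}
\end{equation}
with $t=\ln(Q/Q_0)$. The summed indices $E,F$ also run over the four real components of $H$. This system cannot be solved in general, but it contains a family of closed inequalities.

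Fix a scale-independent, positive semidefinite $N\times N$ matrix $X$ of rank $r\ge1$ with $\|X\|=1$, and define
\begin{equation}
y_X(t)=X_{AB}X_{CD}\,\lambda_{ABCD}(t)\;.
\end{equation}
Choose a basis in which $X={\rm diag}(x_1,\dots,x_r,0,\dots,0)$, and put $u_{AB}=\lambda_{AABB}$ (no sum). For the rest of this subsection $A,B\le r$ and all sums are written out. Then $y_X=\sum_{A,B}x_Ax_Bu_{AB}$, and \eq{RGE} gives
\begin{equation}
16\pi^2\frac{dy_X}{dt}=\sum_{E,F}\Big(\sum_Ax_A\lambda_{AAEF}\Big)^2+2\sum_{A,B}x_Ax_B\sum_{E,F}\lambda_{ABEF}^2\;.
\label{dy}
\end{equation}
Every term is non-negative, whatever the signs of the couplings, so any of them may be dropped.

In the first sum we keep $E=F\le r$. Since $\sum_Bx_B^2=1$, the Cauchy--Schwarz inequality gives $\sum_B(\sum_Ax_Au_{AB})^2\ge y_X^2$.

In the second sum we keep $E=F\le r$ when $A=B$, and $\{E,F\}=\{A,B\}$ when $A\ne B$. Using $u_{AB}=u_{BA}$ and $x_A^2+x_B^2\ge2x_Ax_B$, what remains is
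\begin{equation}
2\sum_{A,B}x_A^2u_{AB}^2+4\sum_{A\ne B}x_Ax_Bu_{AB}^2\;\ge\;
2\sum_Ax_A^2u_{AA}^2+6\sum_{A\ne B}x_Ax_Bu_{AB}^2\;\equiv\;Z\;.
\end{equation}
A second use of Cauchy--Schwarz, together with $\sum_{A\neq B}x_Ax_B=(\Tr X)^2-1\le r-1$, yields
\begin{equation}
y_X^2\le Z\Big(\frac12\sum_Ax_A^2+\frac16\sum_{A\ne B}x_Ax_B\Big)\le\frac{r+2}{6}\,Z\;.
\end{equation}
Adding the two contributions,
\begin{equation}
16\pi^2\frac{dy_X}{dt}\ge\frac{r+8}{r+2}\,y_X^2\;.
\label{riccati}
\end{equation}
If $y_X(0)>0$, then $1/y_X$ falls at least linearly in $t$, and it must not reach zero for $t\le L$. Therefore {\em in every natural phantom sector}
\begin{equation}
y_X(0)\le\frac{r+2}{r+8}\,\frac{16\pi^2}{L}\;.
\label{triv}
\end{equation}

The isolated $O(r)$ model turns \eq{riccati} into an equality. Related positivity arguments are used to bound fixed points in $4-\varepsilon$ dimensions~\cite{BLZ,RS,HT}. In particular, the fixed-point bound $\sum_{A,B}\lambda_{AABB}\le N(N+2)/(N+8)$ of refs.~\cite{BLZ,HT} is the counterpart of the case $X\propto\mathbf{1}_N$. We shall need arbitrary $X$, because $X$ will be built from the coupling of the decaying Higgs boson.

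\subsection{The Higgs coupling}

The phantom sector enters the running of $\lambda_H$ through one non-negative term:
\begin{align}
16\pi^2\frac{d\lambda_H}{dt}={}&\tfrac12\Tr\,\eta^2+24\lambda_H^2-(9g_2^2+3g'^2)\lambda_H+6Y_t^2(2\lambda_H-Y_t^2)\nonumber\\
&+\tfrac38\big[2g_2^4+(g_2^2+g'^2)^2\big]\;.
\end{align}
The SM triviality bound therefore persists, and a crude version of it will suffice. At one loop the gauge and Yukawa couplings run as in the SM. At the top mass, $g_2=0.648$, $g'=0.358$ and $Y_t=0.94$~\cite{Buttazzo}. Both $9g_2^2+3g'^2$ and $Y_t$ decrease up to $\Lambda$, and $Y_t(1~{\rm TeV})\simeq0.86$. Above 1~TeV we thus have $9g_2^2+3g'^2\le4.2$ and $Y_t^2\le0.76$.

Suppose that $\lambda_H(Q_0)\ge0.38$. The top-quark term is then non-negative, and
\begin{equation}
16\pi^2\frac{d\lambda_H}{dt}\ge24\,\lambda_H(\lambda_H-0.175)>0\;.
\end{equation}
The coupling stays above $0.38$ and diverges no later than $t=(16\pi^2/4.2)\ln(0.38/0.205)=23.2$, which is less than $L$. In the natural region, therefore,
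\begin{equation}
2\lambda_H(Q_0)\,v^2\le\bar m^2\;,\qquad\bar m=215~{\rm GeV}\;.
\label{mbar}
\end{equation}

\section{Invisible Widths}
\label{sec:widths}

The symmetry implies four sum rules, derived in Appendix~\ref{app}:
\begin{gather}
\sum_i\kappa_i^2=1\;,\qquad\sum_i\kappa_i^2m_i^2=2\lambda_Hv^2\;,\label{sr1}\\
\sum_i\kappa_iC_i=0\;,\label{sr2}\\
\lambda_{abcd}=\sum_im_i^2\big(C_i^{ab}C_i^{cd}+C_i^{ac}C_i^{bd}+C_i^{ad}C_i^{bc}\big)\;,\label{sr3}
\end{gather}
where $\lambda_{abcd}$ is the quartic tensor restricted to the NGB directions. The first rule underlies the no-lose theorem of ref.~\cite{DFHKU}, and the second that of ref.~\cite{EG}. The third says that the doublet is neutral under $G_{\rm P}$. The fourth is of the type derived in refs.~\cite{LW,CE}. The new step is to combine the last two with \eq{triv}.

For a real symmetric $n\times n$ matrix $X$, define
\begin{equation}
K(X)=\sum_im_i^2\,(\Tr\,XC_i)^2\;.
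\end{equation}
Take first $X$ positive semidefinite, of rank $r$ and unit norm, and extend it by zeros to all $N$ fields. By \eq{sr3},
\begin{equation}
y_X(0)=K(X)+2\sum_im_i^2\,\Tr(XC_iXC_i)\ge\frac{r+2}{r}\,K(X)\;.
\label{yK}
\end{equation}
The inequality holds because $P=X^{1/2}C_iX^{1/2}$ is symmetric and has rank at most $r$, so that $\Tr P^2\ge(\Tr P)^2/r$. With \eq{triv} we obtain
\begin{equation}
K(X)\le\frac{16\pi^2}{L}\,f(r)\;,\qquad f(r)\equiv\frac{r}{r+8}\;.
\end{equation}

A general $X$ of unit norm splits into positive and negative parts, $X=X_+-X_-$, of ranks $r_\pm$ and with $\|X_+\|^2+\|X_-\|^2=1$. Since $\sqrt K$ is a seminorm,
\begin{equation}
K(X)\le\frac{16\pi^2}{L}\Big(\sqrt{f(r_+)}\,\|X_+\|+\sqrt{f(r_-)}\,\|X_-\|\Big)^2\le\frac{16\pi^2}{L}\big[f(r_+)+f(r_-)\big]\;.
\label{Kbound}
\end{equation}
The function $f$ is increasing and concave, and $r_++r_-\le n$. The last bracket is therefore at most
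\begin{equation}
F_n\equiv f(\lceil n/2\rceil)+f(\lfloor n/2\rfloor)\le\frac{2n}{n+16}<2\;.
\end{equation}

Now pick any state $H_j$ with $C_j\ne0$. Set $X=C_j/\|C_j\|$ and $z_i=\Tr\,XC_i$, so that $z_j=\|C_j\|$. Equation~(\ref{sr2}) gives $\kappa_jz_j=-\sum_{i\ne j}\kappa_iz_i$, and hence
\begin{equation}
\kappa_j^2z_j^2\le S_j\sum_{i\ne j}m_i^2z_i^2=S_j\big[K(X)-m_j^2z_j^2\big]\;,\qquad S_j\equiv\sum_{i\ne j}\frac{\kappa_i^2}{m_i^2}\;.
\label{CS}
\end{equation}
We solve for $z_j^2$ and insert eqs.~(\ref{width}) and (\ref{Kbound}). The outcome is that {\em in every natural phantom sector with $n$ NGBs, each Higgs boson satisfies}
\begin{equation}
\boxed{\;\frac{\Gamma_j}{m_j}\le\frac{\pi F_n}{2L}\,\frac{m_j^2S_j}{\kappa_j^2+m_j^2S_j}\;}
\label{main}
\end{equation}
{\em If $C_j$ is positive or negative semidefinite, $F_n$ may be replaced by $n/(n+8)$.}

Neither the group, nor the phantom vevs, nor the number of massive scalars appears in this formula. Its last factor is at most one. Thus $\Gamma_j/m_j<0.64\%$ for $n=1$, and $\Gamma_j/m_j<11.4\%$ for every $n$. This answers Q1 in the negative.

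\subsection{A digression: how tight is the bound?}
\label{sec:tight}

Consider one vector of $O(n+1)$, with $\langle\phi^2\rangle=\sigma^2$ and quartic terms
\begin{equation}
\lambda_H(H^\dagger H)^2+\tfrac12\eta\,H^\dagger H\phi^2+\tfrac14\lambda_\Phi(\phi^2)^2\;.
\end{equation}
For $n=1$ this is the model of ref.~\cite{DFHKU}. There are two massive states, with $\kappa_1=\cos\theta$, $\kappa_2=-\sin\theta$, $C_1=(\sin\theta/\sigma)\mathbf{1}_n$ and $C_2=(\cos\theta/\sigma)\mathbf{1}_n$. The masses obey $2\lambda_\Phi\sigma^2=m_1^2\sin^2\theta+m_2^2\cos^2\theta$. Direct substitution gives the identity
\begin{equation}
\frac{\Gamma_j}{m_j}=\frac{n\lambda_\Phi}{16\pi}\,\frac{m_j^2S_j}{\kappa_j^2+m_j^2S_j}\;.
\label{On}
\end{equation}
The running is $16\pi^2\,d\lambda_\Phi/dt=2(n+9)\lambda_\Phi^2+2\eta^2$.

Fix $m_1=m_h$, any $m_2$, and any positive $\lambda_\Phi<8\pi^2/[(n+9)L]$. As $\theta\to0$ we have $\eta\to0$, and the equations separate into those of the SM and of the $O(n+1)$ model. Both have finite solutions up to $\Lambda$. By continuity in the initial conditions, the model is natural for small non-zero $\theta$. Equation~(\ref{On}) then shows that {\em the constant $F_n$ in \eq{main} cannot be replaced by anything smaller than $n/(n+9)$.}

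For semidefinite couplings, which include every model with $n=1$, our constant exceeds this value by the factor $(n+9)/(n+8)\le10/9$. It is therefore exact as $n\to\infty$. In general the excess is at most $2(n+9)/(n+16)<2$.

\section{LHC and Beyond: Consequences of an Invisible Decay}
\label{sec:lhc}

Let $H_1$ be the 125~GeV boson, and write $\kappa=\kappa_1\neq0$ and $B={\rm Br}(H_1\to\J\J)$. Its width into SM particles is $\kappa^2\Gamma_{\rm SM}$, with $\Gamma_{\rm SM}=4.1$~MeV~\cite{YR4}. Whether or not other channels are open,
\begin{equation}
\Gamma_1\ge\kappa^2\,\Gamma_{\rm SM}\,\frac{B}{1-B}\;.
\end{equation}

\subsection{A lower bound on the mixing}

We insert this into \eq{main} and drop $m_h^2S_1$ from the denominator:
\begin{equation}
\sum_{i\ne1}\kappa_i^2\,\frac{m_h^2}{m_i^2}\;\ge\;\kappa^4\,\epsilon\,\frac{B}{1-B}\;,\qquad
\epsilon\equiv\frac{2L}{\pi F_n}\frac{\Gamma_{\rm SM}}{m_h}\simeq\frac{5.8\times10^{-4}}{F_n}\;.
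\label{floor}
\end{equation}
Each $\kappa_i^2$ is the production rate of $H_i$ in units of the SM rate. Sharing the mixing among many states does not reduce the total required by \eq{floor}.

As an example, take $n=1$ and $B=2\%$, and suppose that all further scalars are heavier than 1~TeV. Then $1-\kappa^2\ge6.7\times10^{-3}\kappa^4$. The resulting deficit in $\sigma(e^+e^-\to ZH_1)$ is about three times the precision of $0.21\%$ projected for FCC-ee~\cite{DEMY}. This conclusion holds however many singlets take part.

\subsection{An upper bound on the mass}
\label{sec:mass}

Let $M$ be the mass of the lightest $H_i$ with $i\ne1$ and $\kappa_i\ne0$. Such a state exists if $B>0$, by \eq{floor}. Suppose that $M>\bar m$, and put $\Delta=\bar m^2-m_h^2$. Equations~(\ref{sr1}) and (\ref{mbar}) give $\kappa^2m_h^2+(1-\kappa^2)M^2\le\bar m^2$, that is,
\begin{equation}
1-\kappa^2\le\frac{\Delta}{M^2-m_h^2}\;,\qquad\kappa^2\ge\frac{M^2-\bar m^2}{M^2-m_h^2}\;.
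\end{equation}
Since $S_1\le(1-\kappa^2)/M^2$, it follows that
\begin{equation}
\frac{S_1}{\kappa^4}\le\frac{\Delta\,(M^2-m_h^2)}{M^2(M^2-\bar m^2)^2}\le\frac{\Delta}{(M^2-\bar m^2)^2}\;.
\end{equation}
Comparison with \eq{floor} gives the following no-lose theorem, which holds trivially if $M\le\bar m$. {\em If the 125~GeV boson decays into NGB pairs with branching ratio $B>0$, every natural phantom sector contains a second Higgs boson that couples to SM particles and has}
\begin{equation}
\boxed{\;M^2\le\bar m^2+M_0^2\sqrt{\frac{1-B}{B}}\;}\qquad
M_0=\Big(\frac{m_h^2\Delta}{\epsilon}\Big)^{1/4}\simeq0.95~{\rm TeV}\times F_n^{1/4}\;.
\label{nolose}
\end{equation}

The theorem cannot be met merely by a light state with negligible mixing. For any $M_*$, eqs.~(\ref{sr1}) and (\ref{mbar}) limit the contribution to $S_1$ of the states above $M_*$ to $(\bar m^2-\kappa^2m_h^2)/M_*^4$. Hence
\begin{equation}
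\sum_{i\ne1,\;m_i\le M_*}\kappa_i^2\,\frac{m_h^2}{m_i^2}\;\ge\;\kappa^4\epsilon\,\frac{B}{1-B}-\frac{m_h^2(\bar m^2-\kappa^2m_h^2)}{M_*^4}\;.
\label{window}
\end{equation}
For $\kappa\simeq1$, at least half of the mixing demanded by \eq{floor} lies below $M_*\simeq1.2\,M_0[(1-B)/B]^{1/4}$. Equations~(\ref{floor}), (\ref{nolose}) and (\ref{window}) answer Q2 in the negative.

\begin{table}[t]
\centering
\begin{tabular}{|l|c||c|c|c|}
\hline
Number of NGBs & $F_n$ & $B=5\%$ & $B=2\%$ & $B=0.15\%$\\
\hline\hline
$n=1$ & $1/9$ & 1.2 & 1.5 & 2.9\\
$n=3$ & $14/45$ & 1.6 & 1.9 & 3.7\\
$n=8$ & $2/3$ & 1.9 & 2.3 & 4.4\\
any $n$ & $<2$ & 2.4 & 3.1 & 5.8\\
\hline\hline
\multicolumn{2}{|l||}{Unitarity scale, \eq{eft}} & 7.7 & 9.7 & 19\\
\hline
\end{tabular}
\caption{Upper bounds on $M$ in TeV from \eq{nolose}, for $L=27.6$, rounded upwards. The last two columns correspond to sensitivities quoted for the HL-LHC~\cite{BRS} and FCC-ee~\cite{DJ}.}
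\label{tab}
\end{table}

Table~\ref{tab} lists some values and compares them with the usual model-independent argument. For $\kappa\simeq1$, the operator $(C_1^{ab}/v)\,H^\dagger H\,\partial_\mu\J_a\partial^\mu\J_b$ gives each of the four components of $H$ an amplitude $sC_1^{ab}/v$ for pair annihilation into NGBs. The largest partial wave is $|a_0|=s\|C_1\|/(16\pi v)$. The condition $|a_0|\le1/2$~\cite{LQT} then requires
\begin{equation}
s\le8\pi v/\|C_1\|\;.
\label{eft}
\end{equation}
This argument needs no assumption about high scales, but it gives only a scale. In the natural region \eq{nolose} is stronger by a factor of three to six, and it bounds the mass of a particle that mixes with the Higgs boson.

\section{Non-Abelian Phantom Sectors}
\label{sec:nona}

For a fundamental of $SU(k)$, ref.~\cite{DFHKU} found that the visible rates fall as $1/k$ at fixed masses, mixing and vevs. Here $n=2k-1$ and $C_j\propto\mathbf{1}_n$, so \eq{main} applies with a constant $(2k-1)/(2k+7)<1$. The fall must therefore stop within the natural region, because the phantom vev is forced to grow with $k$. The most extreme example of that paper, $SU(3)$ broken by two triplets, has $n=8$ and appears in Table~\ref{tab}.

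In fact, the size of the group matters for these observables only through the Landau pole. Define
\begin{equation}
\ell_i=|\kappa_i|\,\|C_i\|=\sqrt{32\pi\,\mathcal{T}_i^2\,\Gamma_i^{\rm tot}/m_i^3}\;,
\end{equation}
where $\mathcal{T}_i^2=\kappa_i^2\,{\rm Br}(H_i\to\J\J)$ is the invisible rate of ref.~\cite{DFHKU}. {\em If naturalness is not imposed, a finite list of values $m_i>0$, $\kappa_i$ and $\Gamma_i\ge0$ is realized by some phantom sector if and only if}
\begin{equation}
\sum_i\kappa_i^2=1\qquad{\rm and}\qquad\ell_j\le\sum_{i\ne j}\ell_i\quad\mbox{for every }j\;.
\label{polygon}
\end{equation}
{\em The group $U(1)\times U(1)$ always suffices.}

Necessity follows from eqs.~(\ref{sr1}) and (\ref{sr2}) and the triangle inequality. For sufficiency, the inequalities (\ref{polygon}) are the condition for a closed, possibly degenerate, plane polygon with sides $\ell_i$ to exist. There are thus vectors $b_i\in\mathbb{R}^2$ with $|b_i|^2=32\pi\Gamma_i/m_i^3$ and $\sum_i\kappa_ib_i=0$. Rotate the plane so that $\sum_ib_i^1b_i^2=0$. The columns $(\kappa_i)$, $(b_i^1)$ and $(b_i^2)$ are then mutually orthogonal.

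For each non-zero column $(b_i^\alpha)$, introduce a complex field $\Phi_\alpha$ with its own $U(1)$, and set $\sigma_\alpha^{-2}=\sum_i(b_i^\alpha)^2$. Complete the unit columns $(\kappa_i)$ and $(\sigma_\alpha b_i^\alpha)$ to an orthogonal matrix $O$, and take
\begin{equation}
V=\frac12\sum_im_i^2\Big(\sum_lO_{il}\,\xi_l\Big)^2\;.
\label{squares}
\end{equation}
The $\xi_l$ are, in order, $(H^\dagger H-v^2/2)/v$, the combinations $(\Phi_\alpha^\dagger\Phi_\alpha-\sigma_\alpha^2/2)/\sigma_\alpha$, and one neutral real singlet for each remaining column. This potential is renormalizable and has its global minimum at $\xi_l=0$. It has the prescribed masses and $\kappa_i$, and $C_i={\rm diag}(b_i^1,b_i^2)$, so the widths are also the prescribed ones. Because the masses are arbitrary in this construction, no bound like \eq{nolose} can follow from the symmetry alone.

The same potential shows that \eq{nolose} is not far from optimal. Take three states, with $\xi_2=(\phi^2-\sigma^2)/2\sigma$ for a vector of $O(n+1)$ and $\xi_3$ a neutral singlet. Choose $\kappa_3=\kappa_2m_2/m_3$, and $O_{i2}\propto(m_j^2-m_k^2)/\kappa_i$ for cyclic $(i,j,k)$. This column is orthogonal to $(\kappa_i)$, as required. Moreover the portal coupling $\eta\propto\sum_im_i^2\kappa_iO_{i2}$ vanishes, so $\lambda_H$ and $\lambda_\Phi$ run independently.

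For $m_h\ll m_2\ll m_3$ and small $\kappa_2$ one finds $|O_{i2}|\simeq(|\kappa_2|,1,m_2/m_3)$. It follows that $2\lambda_Hv^2-m_h^2\simeq2\kappa_2^2m_2^2$ and $\lambda_\Phi\sigma^2\simeq m_2^2$, and so
\begin{equation}
\Gamma_1\simeq\frac14\,\frac{m_h^3}{32\pi}\,\frac{2n\lambda_\Phi\,(2\lambda_Hv^2-m_h^2)}{m_2^4}\;.
\end{equation}
The general bound behind \eq{nolose} has the same form, without the factor $1/4$ and with $2n\lambda_\Phi$ and $2\lambda_Hv^2$ replaced by $16\pi^2F_n/L$ and $\bar m^2$. The scaling $M\propto B^{-1/4}$ is thus attained. Its coefficient can be lowered by at most $\sqrt2$, apart from the fourth root of the slack in those two replacements. The example also shows that a limit on $\eta$ alone could not have given the theorem.

\section{Additional Remarks}
\label{sec:remarks}

The inequalities above are exact for tree-level widths and one-loop running. We have not computed loop corrections to the tree-level relations. These include terms of relative order $\ln(Q_0/m_i)/L$ and top-quark corrections to \eq{sr1}. They enter $M_0$ under a fourth root, as does $L$ itself.

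Singlets far above $Q_0$ that have no $G_{\rm P}$-breaking vev do not weaken the bounds. A heavy field $\chi$ with coupling $\frac12\chi\,g_{AB}\phi_A\phi_B$ is matched at tree level at its threshold. As this is crossed from below, $y_X$ jumps by $[(\Tr\,Xg)^2+2\,\Tr(XgXg)]/m_\chi^2\ge0$, and $\lambda_H$ likewise jumps upwards. The poles found in Section~\ref{sec:triv} can only move to lower scales.

A weaker statement survives without any high scale. Tree-level unitarity at $s\gg m_i^2$ requires $y_X\le16\pi$. By \eq{yK}, the coefficient $\pi F_n/2L$ in \eq{main} is then replaced by $\frac12[r_+/(r_++2)+r_-/(r_-+2)]<1$, where $r_\pm$ count the positive and negative eigenvalues of $C_j$.

Several things have not been shown. Sizeable phantom Yukawa couplings, as in some Majoron models, add negative terms to \eq{RGE} and lie outside the proof. The quantity $B$ refers to NGB pairs. If an invisible width comes from massive phantom scalars instead, these are lighter than $m_h$ but need not mix with the Higgs boson. We do not know the best constant between $n/(n+9)$ and $F_n$. Within one fixed model, a numerical solution of the coupled equations will improve on Table~\ref{tab}, and cosmological limits on $n$~\cite{Weinberg} may do so as well. Finally, the theorem guarantees a mass range and a minimum amount of mixing, but not a discovery. For light scalars or large $n$, the mixing in \eq{floor} can be too small for the LHC.

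\section{Conclusions}

The natural region of a phantom sector can be constrained without knowing its symmetry or its field content. The absence of a Landau pole bounds the quartic tensor in every positive semidefinite channel, and the sum rules turn this into a limit on each width into NGBs, \eq{main}. This extends the triviality analysis of ref.~\cite{DFHKU} from one $U(1)$ model to all renormalizable singlet scalar sectors, with a constant that is within a factor of two of the best possible.

The general no-lose theorem of ref.~\cite{EG} concerns the first Higgs boson, whereas the one proved here concerns the second. If the 125~GeV particle is found to decay into NGBs with a branching ratio of $2\%$ or more, then either another scalar mixes with it below about 3~TeV, or the theory is not a singlet scalar extension of the SM valid up to $10^{16}$~GeV.

\appendix
\section{Feynman Rules and Sum Rules}
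\label{app}

We work in unitary gauge, with $H^\dagger H=h^2/2$ and fields $(h,\phi)\in\mathbb{R}^{1+N}$. The $G_{\rm P}$-orbit of the vacuum is a smooth $n$-dimensional manifold. The $\J_a$ are orthonormal linear coordinates along its tangent space, and the $H_i$ are orthonormal coordinates normal to it that diagonalize the mass matrix. Near the vacuum the orbit is a graph,
\begin{equation}
H_i=-\tfrac12C_i^{ab}\J_a\J_b+O(\J^3)\;,
\label{graph}
\end{equation}
which defines the symmetric matrices $C_i$.

The group does not act on $h$, so the $h$ direction is normal to the orbit and $h-v=\sum_i\kappa_iH_i$ with $\sum_i\kappa_i^2=1$. At fixed $\phi$, the potential has the form $\lambda_Hh^4/4+c\,h^2+{\rm const}$. Its second derivative at the stationary point $h=v$ is $2\lambda_Hv^2$, which completes \eq{sr1}. Along the orbit $h=v$ identically, and \eq{graph} then gives \eq{sr2}.

Assign weight one to $\J_a$ and weight two to $H_i$. Up to monomials of weight five or more,
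\begin{equation}
V=V_0+\tfrac12\sum_im_i^2H_i^2+\tfrac12\sum_ig_i^{ab}H_i\J_a\J_b+P_3(\J)+\tfrac1{4!}\lambda_{abcd}\J_a\J_b\J_c\J_d\;,
\end{equation}
with $P_3$ a cubic form. Every point of the orbit is a minimum, so $V=V_0$ and $\partial V/\partial H_i=0$ on \eq{graph}.

The second condition, at order $\J^2$, gives $g_i=m_i^2C_i$. The $H_i\J_a\J_b$ vertex is therefore $-im_i^2C_i^{ab}$, which yields \eq{width}. For one complex field, $C_i=O_{i2}/\sigma$, and the vertex of ref.~\cite{DFHKU} is recovered.

The first condition gives $P_3=0$ at order $\J^3$. At order $\J^4$ it gives
\begin{equation}
\Big(\frac18-\frac14\Big)\sum_im_i^2\big(C_i^{ab}\J_a\J_b\big)^2+\frac1{24}\lambda_{abcd}\J_a\J_b\J_c\J_d=0\;.
\end{equation}
Differentiating four times with respect to the $\J_a$ gives \eq{sr3}.

\end{document}
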